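\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Gd}{\mathcal{G}_d}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\Yr}{Y_{\mathrm{reg}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\avg}{\operatorname*{avg}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Parallel forms, flows, and finiteness of fundamental groups for graphs with non-negative curvature}
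\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that, for each $d$, only finitely many groups occur as the fundamental group of a graph, finite or infinite, with degrees at most $d$ and non-negative Bakry-\'Emery curvature. Each of them has a free abelian subgroup of finite rank and bounded index. Thus Milnor's finite generation conjecture, which is false for manifolds, is true for graphs of bounded degree. For these graphs we also obtain the conjecture of Kempton, M\"unch, and Yau that the first path homology is finite-dimensional, with a bound that depends only on $d$ and includes the torsion. The proof rests on a rigidity estimate with no Riemannian counterpart: a closed form of small $\Gamma_2$-energy is close to a form on which $\Gamma_2$ vanishes exactly. Such forms generate flows on the scaling limits of the graph. We use the flows to show that an automorphism which acts as a translation in one region gives rise to a parallel form on the entire graph.
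\end{abstract}

\section{Introduction}

Ricci curvature restricts the fundamental group of a manifold. Positive curvature on a closed manifold makes the group finite, by the theorem of Myers, and non-negative curvature makes it virtually abelian, by the splitting theorem of Cheeger and Gromoll \cite{CG}. Open manifolds are much less constrained. Their groups need not be virtually abelian \cite{Wei}, and Milnor's conjecture \cite{Milnor} that they are finitely generated was disproved by Bru\`e, Naber, and Semola \cite{BNS}. Even for closed manifolds of a fixed dimension there are infinitely many possible groups, as the lens spaces show. Anderson's finiteness theorem \cite{Anderson} needs bounds on volume and diameter.

Kempton, M\"unch, and Yau \cite{KMY} began the corresponding study for graphs. They used the Bakry-\'Emery curvature \cite{BE} and the fundamental group and path homology of Grigor'yan, Lin, Muranov, and Yau \cite{GLMY}. They proved that a finite graph of positive curvature has finite fundamental group and trivial first homology in characteristic zero, and they conjectured that non-negative curvature implies finite-dimensional first homology. M\"unch and Rose \cite{MR} weakened the positivity assumption. Hehl and M\"unch \cite{HM} bounded the first Betti number of a finite non-negatively curved graph by its minimum degree minus one.

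For infinite graphs, the main advance is due to Guo, Huang, and Huang \cite{GHH}, who proved volume doubling and a Poincar\'e inequality under a degree bound. Ding, Liu, and Zhou \cite{DLZ} then found the sharp growth exponent. Together with Milnor's growth argument and Gromov's theorem \cite{Gromov}, these results show that finitely generated subgroups of $\pi_1$ are virtually nilpotent, and they bound the rational first homology. They do not give finite generation or control the torsion, since the counterexamples to Milnor's conjecture satisfy the same analytic inequalities.

We show that graphs are far more rigid than manifolds in this respect.

\begin{theorem}\label{thm:main}
For every $d$ there are, up to isomorphism, only finitely many groups $\pi_1(G)$, where $G$ ranges over all connected graphs, finite or infinite, with degrees at most $d$ and non-negative Bakry-\'Emery curvature. Moreover, $\pi_1(G)$ has a normal subgroup $\Z^n$ of index at most $C(d)$, where $n$ is at most half the minimum degree.
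\end{theorem}

No assumption is made on the size or diameter of $G$. Every finitely generated virtually abelian group occurs for some $d$ (Proposition~\ref{prop:converse}). The theorem settles the conjecture of \cite{KMY} for bounded degree, and it makes their Myers theorem uniform.

\begin{theorem}\label{thm:homology}
Let $G$ be as in Theorem~\ref{thm:main}. Then $H_1(G,\Z)$ is finitely generated, its rank is at most half the minimum degree, and its torsion subgroup has order at most $C(d)$. If the curvature is positive at one vertex, then $|\pi_1(G)|\le C(d)$.
\end{theorem}

The first ingredient is a splitting theorem. The lack of such a theorem for graphs was pointed out by Hua and M\"unch \cite{HuaM}. We prove that every Lipschitz harmonic function $u$ satisfies $\Gamma_2(u)=0$, and that the edges, sorted by the increment of $u$, then form commuting regular digraphs. We also prove a local version. In the theory of Cheeger and Colding \cite{CC}, an almost linear function gives an approximate splitting. On a graph it gives an exact parallel form. The estimate has the shape of the geometric rigidity theorem of Friesecke, James, and M\"uller \cite{FJM}.

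The second ingredient is a study of scaling limits, which may be singular. For example, three quadrants of $\Z^2$ glued around a vertex form a non-negatively curved graph whose limit is a cone. Several ideas here come from the Riemannian theory: the connectedness of the regular set \cite{CN}, and the use of flows and of induction over collapsing scales \cite{KW}. The arguments have to be different, and the only substantial results we import are those of \cite{GHH} and the heat kernel bounds that follow from them.

\subsection{Organization and main results}

Section~\ref{sec:prelim} collects definitions and analytic facts. In Section~\ref{sec:parallel} we describe parallel forms and prove the rigidity estimate, Theorem~\ref{thm:rigidity}. Section~\ref{sec:flows} associates to a parallel form a Lipschitz flow on each scaling limit. In Section~\ref{sec:regular} we show that the regular set of a limit is connected and dense, and that it is covered by charts made of exactly linear functions. Section~\ref{sec:dimension} shows that the dimension of the limit does not depend on the location in the graph.

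Section~\ref{sec:translations} contains the central step: an automorphism that translates one chart produces a global parallel form. Finally, in Section~\ref{sec:groups} we deduce that the deck group of the universal cover acts on the linear functions with a kernel of bounded order. This proves Theorems~\ref{thm:main} and~\ref{thm:homology}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Curvature and the fundamental group}

Graphs are simple and connected. We write $\rho$ for the distance, $B(x,r)$ for the closed ball, and $V(x,r)$ for its cardinality. Let $\Delta f(x)=\sum_{y\sim x}(f(y)-f(x))$ and
\[
2\Gamma(f,g)=\Delta(fg)-f\Delta g-g\Delta f,\qquad
2\Gamma_2(f,g)=\Delta\Gamma(f,g)-\Gamma(f,\Delta g)-\Gamma(g,\Delta f).
\]
The curvature is non-negative if $\Gamma_2(f):=\Gamma_2(f,f)\ge0$ for all $f$. It is positive at $x$ if $\Gamma_2(f)(x)\ge K\Gamma(f)(x)$ for some $K>0$ and all $f$. Let $\Gd$ be the class of non-negatively curved graphs with degrees at most $d$. Unless stated otherwise, $C$ and $c$ are positive constants depending only on $d$.

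By \cite{KMY}, the group $\pi_1(G)$ is the fundamental group of the complex obtained by attaching a disc to every triangle and square of $G$. Its abelianization is the path homology group $H_1(G,\Z)$ \cite{GLMY}. The \emph{universal cover} of $G$ is the $1$-skeleton of the universal cover of this complex. It is simply connected, and $\pi_1(G)$ acts freely on it. It lies in $\Gd$ if $G$ does, because the edges meeting $B(x,1)$ lift isomorphically.

Until Section~\ref{sec:groups}, the graph $G\in\Gd$ is infinite.

\subsection{Forms}

A \emph{form} is an antisymmetric function $\xi$ on directed edges, for instance $\nabla f(x,y)=f(y)-f(x)$. We put
\[
\ip\xi\zeta(x)=\sum_{y\sim x}\xi(x,y)\zeta(x,y),\qquad |\xi|^2=\ip\xi\xi,\qquad
\dv\xi(x)=\sum_{y\sim x}\xi(x,y),\qquad D_\xi f=\ip\xi{\nabla f}.
\]
A form is \emph{exact} if it is a gradient, \emph{closed} if it sums to zero around all triangles and squares, and \emph{harmonic} if it is closed and $\dv\xi=0$. A closed form is a gradient on the edges meeting $B(x,1)$. Hence $\Gamma_2(\xi)(x)$ is defined and non-negative, and
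\begin{equation}\label{eq:bochner}
4\Gamma_2(\xi)=\Delta|\xi|^2-2\ip\xi{\nabla\dv\xi}.
\end{equation}
A form ``on a ball'' is understood to be defined on a neighborhood of bounded width, so that all local expressions make sense. For finitely supported $f$ we have $\sum\Gamma_2(f)=\sum(\Delta f)^2$.

\subsection{Heat kernel estimates}

\begin{theorem}[Theorems 1.1 and 1.3 of \cite{GHH}]\label{thm:GHH}
For $G\in\Gd$, $r\ge1$, and every function $f$,
\[
V(x,2r)\le CV(x,r),\qquad
\sum_{B(x,r)}\Big|f-\avg_{B(x,r)}f\Big|^2\le Cr^2\sum_{B(x,2r)}|\nabla f|^2 .
\]
\end{theorem}

Let $P_t=e^{t\Delta}$, with kernel $p_t$. Delmotte's theorem \cite{Delmotte} gives Gaussian bounds and the Harnack inequality, so non-negative harmonic functions are constant. The curvature bound gives $\Gamma(P_tf)\le P_t\Gamma(f)$ and $2t\Gamma(P_tf)\le P_t(f^2)$ \cite{LL}. Therefore, for $t\ge1$,
\begin{equation}\label{eq:heat}
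p_t(x,y)+\sqrt t\,|\nabla_yp_t(x,y)|\le\frac{Ce^{-c\rho(x,y)/\sqrt t}}{V(x,\sqrt t)},\qquad
p_t(x,y)\ge\frac c{V(x,\sqrt t)}\quad\text{if }\rho(x,y)\le2\sqrt t .
\end{equation}
We use three standard consequences.
\begin{enumerate}
\item If $f$ is $1$-Lipschitz, then $|P_tf-f|\le C\sqrt t$, $|\nabla P_tf|\le C$, and $|\Delta P_tf|\le C/\sqrt t$.
\item Composing such a smoothing with a $C^2$ function gives \emph{cut-offs} at scale $r$, with $|\nabla\chi|\le C/r$ and $|\Delta\chi|\le C/r^2$.
\item If $v$ vanishes outside $B=B(x,r)$, then $\|v\|_2\le Cr\|\nabla v\|_2$ and $\|v\|_\infty\le Cr^2\max_B|\Delta v|$.
\end{enumerate}

\begin{lemma}\label{lem:test}
Let $B_j=B(x,2^j)$ and $0\le i<J$. There are $\phi,q\ge0$, supported in $B_{J+1}$, such that
\begin{align*}
|\Delta\phi+q|&\le C\frac{1_{B_{J+2}}}{|B_J|},&
c\frac{1_{B_i}}{|B_i|}\le q&\le C\sum_{j=i}^{J+2}\frac{1_{B_j}}{|B_j|},\\
\phi&\ge c\sum_{j=i}^{J-1}4^j\frac{1_{B_{j+1}}}{|B_j|},&
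\max_{B(\cdot,2)}|\nabla\phi|&\le C\sum_{j=i}^{J+2}2^j\frac{1_{B_j}}{|B_j|}.
\end{align*}
\end{lemma}
\begin{proof}
Let $\chi$ be a cut-off equal to $1$ on $B_J$. Put $q=\chi\,p_{4^i}(x,\cdot)$ and $\phi=\chi\int_{4^i}^{4^J}p_t(x,\cdot)\,dt$. The bounds follow from \eqref{eq:heat} and doubling, after splitting the integral at the powers of $4$.
\end{proof}

Testing with $\phi$ gives the \emph{mean value inequality} $w(x)\le C\avg_{B(x,r)}w$ for non-negative subharmonic $w$. By \eqref{eq:bochner} it applies to $w=|\xi|^2$ when $\xi$ is harmonic. With Caccioppoli's inequality, it gives $|\nabla u|(x)\le Cr^{-1}\max_{B(x,r)}|u|$ for harmonic functions $u$.

\subsection{Ultraproducts}

We carry out compactness arguments in an ultraproduct of graphs from $\Gd$, using the language of nonstandard analysis as in \cite{vdDW}. An object is \emph{internal} if it is represented by a sequence of objects on the factors. A number is \emph{finite} if it is bounded by a standard real number, and \emph{infinite} otherwise. We write $r\approx s$ if $r-s$ is infinitesimal, $r\ll s$ if $r/s\approx0$, and $r\lesssim s$ if $r/s$ is finite. We write $r\asymp s$ if $r\lesssim s\lesssim r$.

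Induction is valid for internal statements. We also use \emph{overspill}, in two forms. An internal function with only finite values has a standard bound. An internal property of all large standard integers holds for some infinite integer.

\section{Curvature and parallel forms}\label{sec:parallel}

For a form $a$ with values in $\R^k$ and $v\ne0$, let $A_v$ be the adjacency matrix of the directed edges on which $a=v$. Thus $A_v^*=A_{-v}$.

\begin{lemma}\label{lem:commute}
Let $a$ be a closed $\R^k$-valued form on $G$ whose components satisfy $\Gamma_2=0$ everywhere. Then $\dv a=0$, and the $A_v$ commute with each other and with $\Delta$. Each $A_v$ has constant row sum $m_v$, and $m_v=m_{-v}$.
\end{lemma}
\begin{proof}
Suppose first that $k=1$. Passing to the universal cover, we may assume $a=\nabla u$. Since $\Gamma_2$ is positive semidefinite, $\Gamma_2(u,f)=0$ for all $f$. Direct computation gives
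\[
4\Gamma_2(u,1_x)(x)=\Delta^2u(x)-2\Delta u(x),\qquad \sum_y\Gamma_2(u,1_x)(y)=\Delta^2u(x),
\]
the first identity being Lemma~3.1 of \cite{GHH}. Hence $\Delta u=0$. By \eqref{eq:bochner}, $|a|^2$ is harmonic and therefore constant. Moreover $[\Delta,D_a]f=4\Gamma_2(u,f)=0$.

Consider the bounded self-adjoint operators
\[
L_\theta=e^{-i\theta u}\Delta e^{i\theta u}=\Delta+\sum_v(e^{i\theta v}-1)A_v,\qquad\theta\in\R.
\]
They depend analytically on $\theta$, and $L_\theta'=ie^{-i\theta u}D_ae^{i\theta u}$ commutes with $L_\theta$. Suppose that $L^{(n)}$ commutes with $L$ for all $\theta$. Differentiating gives $[L,L^{(n+1)}]=-[L',L^{(n)}]$, which commutes with $L$. But $[L,[L,X]]=0$ implies $[L,X]=0$, since $e^{itL}Xe^{-itL}=X+it[L,X]$ is bounded in $t$. So $L_\theta$ commutes with all its derivatives, and hence with every $L_{\theta'}$.

The matrix $A_v$ is the entrywise mean of $e^{-i\theta v}L_\theta$ over $\theta\in\R$, which proves the commutation. Then $A_v1$ is non-negative and harmonic, hence constant. The diagonal of $A_vA_v^*=A_v^*A_v$ gives $m_v=m_{-v}$.

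For general $k$, each component takes finitely many values. Apply the scalar case to a linear combination of the components that separates the values of $a$ from each other and from $0$.
\end{proof}

In particular, for two such forms $a$ and $b$, the function $\ip ab$ is constant, $D_a^*=-D_a$, and the operators $D_a,D_b,\Delta$ commute. If $\psi$ is an odd function, then $\psi(a)$ is divergence free and $D_{\psi(a)}=\sum\psi(v)A_v$ commutes with $\Delta$. If $\psi(a)$ is also closed, then $\Gamma_2(\psi(a))=0$.

\begin{lemma}\label{lem:local}
There is $r_0=r_0(d)$ such that the conclusions of Lemma~\ref{lem:commute} hold in the rows indexed by $B(x,8)$ whenever $a$ is closed on $B(x,r_0+2)$ and $\Gamma_2(a)=0$ on $B(x,r_0)$.
\end{lemma}
\begin{proof}
For a rooted graph $(G,x)$, let $W_r$ be the space of restrictions to $B(x,10)$ of closed forms with $\Gamma_2=0$ on $B(x,r)$. These finite-dimensional spaces decrease to the space of restrictions of global solutions, and so they reach it at some $r=r(G,x)$. The space $W_r$ depends only on $B(x,r+2)$. By compactness of the space of rooted infinite graphs in $\Gd$, finitely many of these balls account for all cases.
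\end{proof}

\begin{definition}
A form is \emph{parallel at} $x$ if it satisfies the hypothesis of Lemma~\ref{lem:local}. It is \emph{parallel on} a set if it is parallel at each vertex of the set. A function is \emph{linear} if its gradient is parallel.
\end{definition}

On a ball, a parallel form has constant norm, so the parallel forms make up a Euclidean space of dimension at most $d$. Put $Q(\xi)(x)=\sum_{B(x,r_0)}\Gamma_2(\xi)$. Only finitely many quadratic forms arise in this way. Hence for every closed $\xi$ there is a form $a_x$, parallel at $x$, with
\begin{equation}\label{eq:gap}
|\xi-a_x|^2\le CQ(\xi)(x)\quad\text{on }B(x,10).
\end{equation}
Let $\mu(x)\in\R^d$ list the numbers $\xi(x,y)$, padded with zeros, in increasing order. For a parallel form this list is constant. So \eqref{eq:gap} gives
\begin{equation}\label{eq:mu}
|\nabla\mu|^2+(\dv\xi)^2\le CQ(\xi).
\end{equation}

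The next proposition is where discreteness produces an exact conclusion.

\begin{proposition}\label{prop:round}
Let $r$ be infinite, and let $\xi$ be harmonic on $B(x,r)$ with $|\xi|$ finite and $r^2\avg_{B(x,r)}\Gamma_2(\xi)\approx0$. Then there is a parallel form $b$ on $B(x,r/200)$ with $b\approx\xi$ on every edge.
\end{proposition}
\begin{proof}
By \eqref{eq:mu} and the Poincar\'e inequality, there is a standard $\mu^*\in\R^d$ with $\avg_{B(x,r/4)}|\mu-\mu^*|^2\approx0$. Let $\VV$ consist of $0$, the entries of $\mu^*$, and their negatives. Choose a standard $\eta>0$ and a standard odd Lipschitz function $\psi$ that equals $v$ on $[v-\eta,v+\eta]$ for each $v\in\VV$. Put $b=\psi(\xi)$ and $Q=Q(\xi)$. In this proof, constants are standard but may depend on $\mu^*$, $\psi$, and the bound for $|\xi|$.

Call $y$ \emph{good} if $|\mu-\mu^*|\le\eta/2$ on $B(y,2)$ and $Q(y)\le\eta_1$, and \emph{bad} otherwise. Here $\eta_1$ is standard and so small that $|\xi-a_y|\le\eta/2$ in \eqref{eq:gap}. At a good vertex $y$ we then have $b=\psi(a_y)$ on $B(y,2)$.

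The matrix $M=\Delta D_b+D_b^*\Delta$ is symmetric, has range two, and annihilates constants. Its row at $y$ depends linearly on $b$ near $y$, and it vanishes if $b$ is replaced by $\psi(a_y)$. Therefore
\[
|M(y,z)|\le C\sqrt{Q(y)}\;1_{\mathrm{bad}}(y).
\]
Since $\xi$ is harmonic, $\Delta\ip b\xi(y)=\sum_zM(y,z)\,\xi(y\to z)$, where $\xi(y\to z)$ is the sum of $\xi$ along a path of length at most two. The summand is antisymmetric in $y$ and $z$. Set
\[
w=|\xi|^2-2\ip b\xi+|\mu^*|^2 .
\]
Then $w=|\mu-\mu^*|^2$ at good vertices, and $|w|\le C|\mu-\mu^*|^2$ everywhere. By \eqref{eq:bochner} and antisymmetry, every $\phi\ge0$ supported in $B(x,r/4)$ satisfies
\begin{equation}\label{eq:weak}
\sum w\,\Delta\phi\ge4\sum\phi\,\Gamma_2(\xi)-C\sum_{y\text{ bad}}\sqrt{Q(y)}\,\max_{B(y,2)}|\nabla\phi| .
\end{equation}

Fix $y_0\in B(x,r/100)$. Put $B_j=B(y_0,2^j)$, and let $J$ be maximal with $2^J\le r/100$. Define
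\[
U_j=\avg_{B_j}|\mu-\mu^*|^2,\qquad E_j=4^j\avg_{B_j}Q,\qquad\beta_j=\avg_{B_j}1_{\mathrm{bad}} .
\]
All three are infinitesimal for $|j-J|\le3$. Insert the function of Lemma~\ref{lem:test} into \eqref{eq:weak}. For $2^i\ge r_0$ we obtain
\begin{equation}\label{eq:dyadic}
U_i+\sum_{j=i}^{J-1}E_j\le C\sum_{j=i}^{J-2}\Big(\beta_j+\sqrt{\beta_jE_j}\Big)+\text{an infinitesimal}.
\end{equation}

We claim that for each standard $\gamma>0$ there are standard $u_0>0$ and $j_0$ such that
\[
j\ge j_0\ \text{ and }\ U_{j+1}\le u_0\quad\text{imply}\quad\beta_j\le\gamma^2E_{j+1}.
\]
The vertices with $Q>\eta_1$ contribute at most $4^{-j}E_j/\eta_1$ to $\beta_j$. For the other bad vertices, cover $B(y_0,2^j+2)$ by balls of radius $\sigma2^j$ whose doubles have bounded overlap. If $u_0$ is small in terms of $\sigma$, then the mean of $\mu$ on each ball is within $\eta/4$ of $\mu^*$. The Poincar\'e and Chebyshev inequalities, with \eqref{eq:mu}, bound the contribution by $C\sigma^2E_{j+1}$. Choosing $\sigma$ small and $j_0$ large proves the claim.

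Fix $\gamma$ so small that the sum on the right of \eqref{eq:dyadic} can be absorbed. If $i\ge j_0$ and $U_j\le u_0$ for $i<j\le J$, we get $U_i+E_i\approx0$, and in particular $U_i\le u_0$. By downward induction, this holds for $i=j_0$. The ball $B_{j_0}$ has finite cardinality, so $\mu(y_0)\approx\mu^*$ and $Q(y_0)\approx0$.

Thus on $B(x,r/100)$ the form $b$ takes values in $\VV$ and $b\approx\xi$. Its sums around triangles and squares are standard and infinitesimal, hence zero. The same reasoning gives $\Gamma_2(b)=0$.
\end{proof}

\begin{theorem}[Rigidity]\label{thm:rigidity}
There are $\theta,C>0$, depending only on $d$, with the following property. For $r\ge C$ and every closed form $\xi$ on $B(x,r)$, there is a parallel form $a$ on $B(x,\theta r)$ such that
\[
\sum_{B(x,\theta r)}|\xi-a|^2\le Cr^2\sum_{B(x,r)}\Gamma_2(\xi).
\]
\end{theorem}
\begin{proof}
The dimension of the space of parallel forms on $B(x,s)$ is non-increasing in $s$ and at most $d$. So for a suitable $\theta(d)$ there is always $s\in[\theta r,r/8]$ such that every parallel form on $B(x,s/200)$ extends to $B(x,8s)$.

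If no $C$ works, we get a counterexample with $r$ and $C$ infinite. Subtract from $\xi$ its best approximation in $\ell^2(B(x,s))$ by parallel forms on $B(x,8s)$, and normalize. Then $\xi$ is orthogonal to these forms, $\avg_{B(x,s)}|\xi|^2=1$, and $s^2\avg_{B(x,8s)}\Gamma_2(\xi)\approx0$. By \eqref{eq:mu} and the Poincar\'e inequality, for each parallel $a$ the function $|\xi-a|$ is infinitesimally close to a constant in mean square on $B(x,2s)$.

Solve $\Delta v=\dv\xi$ on $B(x,2s)$, with $v=0$ outside. By \eqref{eq:mu}, $\avg_{B(x,2s)}|\nabla v|^2\approx0$. For a cut-off $\chi$ equal to $1$ on $B(x,s+2)$,
\[
\sum_{B(x,s)}\Gamma_2(v)\le\sum(\Delta(\chi v))^2\le C\sum_{B(x,2s)}(\dv\xi)^2 .
\]
The harmonic form $\xi-\nabla v$ is finite on $B(x,s)$ by the mean value inequality. Hence Proposition~\ref{prop:round} applies to it. We get a parallel form $a$, which extends to $B(x,8s)$, with $\avg_{B(x,s/200)}|\xi-a|^2\approx0$. Since $|\xi-a|$ is almost constant, $\avg_{B(x,s)}|\xi-a|^2\approx0$. This contradicts the orthogonality.
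\end{proof}

\begin{corollary}\label{cor:C1}
For each standard $\eps>0$ there is a standard $\theta_\eps>0$ with the following property. If $r$ is infinite and $\xi$ is harmonic on $B(x,r)$ with $|\xi|\le1$, then $|\xi-a|\le\eps$ on $B(x,\theta_\eps r)$ for some form $a$ that is parallel there.
\end{corollary}
\begin{proof}
Test $\Delta|\xi|^2=4\Gamma_2(\xi)$ with Lemma~\ref{lem:test}. This gives $\sum_j4^j\avg_{B(x,2^j)}\Gamma_2(\xi)\le C$, where $2^j\le r/16$. One of the last $n$ terms is at most $C/n$. Apply Theorem~\ref{thm:rigidity} at that radius, and then the mean value inequality to $|\xi-a|^2$.
\end{proof}

\begin{corollary}[Splitting]
Every Lipschitz harmonic function $u$ on a graph in $\Gd$ is linear. In particular, Lemma~\ref{lem:commute} applies to $\nabla u$.
\end{corollary}
\begin{proof}
Apply Corollary~\ref{cor:C1} in an ultrapower. It gives $\Gamma_2(u)(x)=\Gamma_2(\nabla u-a)(x)\le C\eps^2\sup|\nabla u|^2$ for every $\eps$.
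\end{proof}

\section{Parallel forms and flows}\label{sec:flows}

From now on, $G$ is internal. For a vertex $o$ and an infinite number $R$, the \emph{limit space} $Y=Y(o,R)$ consists of the vertices at distance $\lesssim R$ from $o$, where vertices at distance $\ll R$ are identified. Its metric is the standard part of $\rho/R$, again denoted by $\rho$. It is a proper, geodesic, doubling space. We write $B_Y(z,r)$ for its open balls, and we use the same letter for a point of $Y$ and a vertex representing it. Counting measure divided by $V(o,R)$ induces a Radon measure of full support on $Y$.

Let $f$ be an internal function with finite gradient on $B(z,rR)$, where $r>0$ is standard. The standard part of $(f-f(z))/R$ is a locally Lipschitz function $\bar f$ near $z\in Y$. We call $f$ and $\bar f$ \emph{smooth} if $R\Delta f$ is finite, and \emph{harmonic} if $\Delta f=0$. Smooth functions separate points, since $P_{tR^2}\rho(z,\cdot)$ is smooth for each standard $t>0$.

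The dimension of the space of parallel forms on $B(z,rR)$ is constant for small standard $r$. Let $\PP_z$ be the Euclidean space of these forms with finite norm, modulo those of infinitesimal norm. For $y$ near $z$ we have $\PP_z\subset\PP_y$ isometrically.

Let $a$ be parallel on $B(z,rR)$, and extend it by zero. For a small constant $\kappa=\kappa(d)$ and a standard $t>0$ with $|a|\le\kappa t\le\kappa^2r$, define the Markov operator
\[
S_a=\exp\big(R(t\Delta+D_a)\big).
\]
It also acts on closed forms, through the generator $\xi\mapsto\nabla(t\dv\xi+\ip a\xi)$. We have $S_a\nabla f=\nabla S_af$.

Call a quantity \emph{negligible} if it is $O(e^{-R^{1/4}})$. The exponent of $S_a$ has range one and norm at most $CtR$. By the exponential series, anything outside $B(z,rR)$ affects $B(z,rR/2)$ only by $O(e^{-crR})$. So, up to negligible errors, we may calculate on $B(z,rR/2)$ as if Lemma~\ref{lem:commute} held globally. In particular $S_a$ commutes with $\Delta$ and fixes parallel forms, $S_a^*=S_{-a}$, and $S_aS_b=S_{a+b}$, where the parameters $t$ add as well.

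\begin{lemma}\label{lem:transport}
For each $x\in B(z,rR/4)$ there is a vertex $T_ax$ such that $S_a(x,\cdot)$ has negligible mass outside $B(T_ax,R^{2/3})$. Every closed form $\xi$ on $B(z,rR)$ with $|\xi|\le1$ satisfies
\begin{equation}\label{eq:transport}
|S_a\xi|(x)\le C\max_{B(T_ax,R^{2/3})}|\xi|+\text{a negligible term}.
\end{equation}
\end{lemma}
\begin{proof}
Put $a'=a/t$ and $L=\Delta+D_{a'}$. Consider the symmetric bilinear expression
\[
D_{a'}\ip\xi\zeta-\ip\xi{\nabla\ip{a'}\zeta}-\ip\zeta{\nabla\ip{a'}\xi}
\]
on closed forms. It vanishes at $y$ if $\xi$ is parallel at $y$, because $\ip{a'}\xi$ is then constant and $[D_{a'},D_\xi]=0$. By \eqref{eq:gap}, its value for $\zeta=\xi$ is at most $C\kappa Q(\xi)$ in absolute value. With \eqref{eq:bochner}, this gives
\[
L|\xi|^2-2\ip\xi{L\xi}\ge4\Gamma_2(\xi)-C\kappa Q(\xi).
\]
The resolvent $K=(1-\Delta)^{-1}$ has an exponentially decaying kernel whose values at adjacent vertices are comparable. Hence $KQ(\xi)\le CK\Gamma_2(\xi)$. So for small $\kappa$, the right side above becomes non-negative after applying $K$.

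Since $K$ commutes with $L$, the function $s\mapsto e^{sL}K|e^{(\tau-s)L}\xi|^2(x)$ is non-decreasing on $[0,\tau]$, for $\tau\le tR$. This holds up to a negligible error: outside $B(z,rR)$, the weight $e^{-crR}$ dominates the a priori growth $e^{CtR}$. Thus, on $B(z,rR/2)$,
\begin{equation}\label{eq:grad}
|e^{\tau L}\xi|^2\le Ce^{\tau L}K|\xi|^2+O(e^{-crR}).
\end{equation}

Let $X_s$ be the walk generated by $L$ and started at $x$. It leaves $B(z,rR/2)$ before time $tR$ with exponentially small probability. If $f$ is $1$-Lipschitz, then by \eqref{eq:grad} the martingale $e^{(tR-s)L}f(X_s)$ has bounded jumps at a bounded rate until it leaves. The exponential martingale inequality shows that
\[
|f(X_{tR})-S_af(x)|\le R^{2/3}/4
\]
except with probability $O(e^{-cR^{1/3}})$. By polynomial growth, some vertex $T_ax$ has $S_a(x,T_ax)\ge R^{-C}$. Taking $f=\rho(T_ax,\cdot)$, we see that $S_af(x)\le R^{2/3}/4$. So the walk ends within $R^{2/3}/2$ of $T_ax$, with the same exception. Now \eqref{eq:transport} follows from \eqref{eq:grad}.
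\end{proof}

\begin{proposition}\label{prop:flows}
For small $a\in\PP_z$, the maps $T_a$ descend to a neighborhood of $z$ in $Y$ and do not depend on $t$. Where defined, they have the following properties.
\begin{enumerate}
\item $T_0=\mathrm{id}$, $T_aT_b=T_{a+b}$, $T_a$ is $C$-Lipschitz, and $\rho(y,T_ay)\le C|a|$.
\item If $u$ is smooth and $|\nabla u-b|\le\eps$ near the curve $(T_{sa}y)_{0\le s\le1}$, where $b\in\PP_z$, then
\[
|\bar u(T_ay)-\bar u(y)-\ip ab|\le\eps|a|.
\]
\item If $\bar u$ is smooth or harmonic near $T_ay$, then so is $\bar u\circ T_a$ near $y$.
\end{enumerate}
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:transport}, $(S_af(y)-f(T_ay))/R\approx0$ for Lipschitz $f$, and $S_a$ increases Lipschitz constants by a factor of at most $C$. Taking distance functions for $f$ shows that $T_a$ descends and is $C$-Lipschitz. The operator $S_0=P_{tR}$ induces the identity. So $S_aS_b=S_{a+b}$ gives both the group law and the independence of $t$. Taking $t$ close to $|a|/\kappa$ gives the displacement bound.

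For (2), write $S_au-u=R\int_0^1e^{sR(t\Delta+D_a)}(t\Delta u+\ip a{\nabla u})\,ds$ and note that $\Delta u\approx0$.

For (3), extend $u$ from a smaller ball to a Lipschitz function on $G$, and use $\Delta S_au=S_a\Delta u$ together with Lemma~\ref{lem:transport}. In the harmonic case $\Delta S_au$ is negligible near $y$, and it can be removed by solving a Dirichlet problem.
\end{proof}

\section{Flows and regular points}\label{sec:regular}

Let $u$ be harmonic near $z\in Y$. By Corollary~\ref{cor:C1}, there is a unique $du(z)\in\PP_z$ such that, for each standard $\eps>0$, we have $|\nabla u-du(z)|\le\eps$ on some ball $B(z,rR)$. In particular $|du(y)-du(z)|\to0$ as $y\to z$. Write
\[
\Lip\bar f(z)=\limsup_{y\to z}\frac{|\bar f(y)-\bar f(z)|}{\rho(y,z)}.
\]
Proposition~\ref{prop:flows}(2) gives $c|du(z)|\le\Lip\bar u(z)\le|du(z)|$.

Let $\EE_z\subset\PP_z$ be the space of all $du(z)$, and put $k(z)=\dim\EE_z$. The function $k$ is lower semicontinuous. It is the dimension of the space of harmonic germs modulo those with $\Lip\bar u(z)=0$, so it is invariant under all the maps $T_a$.

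\begin{definition}
The \emph{dimension} $k(Y)$ is the maximum of $k(z)$ over $Y$. The \emph{regular set} $\Yr$ is the open set on which the maximum is attained.
\end{definition}

\begin{lemma}\label{lem:smooth}
If $f$ is smooth near $z$, then $\Lip(\bar f-\bar u)(z)=0$ for some harmonic $u$.
\end{lemma}
\begin{proof}
Let $f_r$ be harmonic on $B(z,rR)$ and agree with $f$ outside. Then $|f-f_r|=O(r^2R)$. Hence $|\nabla(f_r-f_{r/2})|=O(r)$ on $B(z,rR/4)$. Summing over dyadic radii shows that $\Lip(\bar f-\bar f_r)(z)=O(r)$ and that $df_r(z)$ converges in $\EE_z$. Choose $u$ with $du(z)$ equal to the limit.
\end{proof}

\begin{lemma}\label{lem:orbit}
Let $z\in\Yr$, and let $u=(u_1,\dots,u_k)$ be harmonic, with the $du_i(z)$ an orthonormal basis of $\EE_z\cong\R^k$. Then $a\mapsto T_az$ is a bi-Lipschitz map from a neighborhood of $0\in\EE_z$ onto a neighborhood of $z$, and $\bar u$ is bi-Lipschitz near $z$.
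\end{lemma}
\begin{proof}
By Proposition~\ref{prop:flows}(2), for $y$ near $z$ the map $a\mapsto\bar u(T_ay)-a$ is $\frac12$-Lipschitz near $0$. So there is a unique small $a(y)$ with $\bar u(T_{a(y)}y)=\bar u(z)$, and it is Lipschitz in $y$.

The map $\pi(y)=T_{a(y)}y$ sends a geodesic from $z$ to $y$ to a Lipschitz curve in a level set of $\bar u$. At each point of this curve, the $du_i$ span $\EE$, by the maximality of $k$. By Lemma~\ref{lem:smooth}, every smooth function has derivative zero along the curve. Hence $\pi(y)=z$, that is, $y=T_{-a(y)}z$. The bi-Lipschitz bounds follow from Proposition~\ref{prop:flows}.
\end{proof}

\begin{proposition}\label{prop:connected}
The set $\Yr$ is connected and has full measure. In particular, it is dense.
\end{proposition}
\begin{proof}
Let $A$ be a component of $\Yr$. It is open, and all flows preserve it. We show that it has full measure. Put $V=V(o,R)$, and write $o(V)$ for a quantity $\ll V$. Choose an internal set $\Lambda$ that agrees with the preimage of $A$ up to Loeb measure zero in every bounded region.

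Let $a$ be parallel with finite norm on a ball of radius $\asymp R$. Let $\chi$ be a bounded function supported in the concentric ball of one tenth the radius, with $R|\nabla\chi|$ and $R^2\Delta\chi$ finite. We first claim that
\begin{equation}\label{eq:noflux}
R\sum_\Lambda D_a\chi=o(V).
\end{equation}
We may assume that $a$ is small. Since $A$ is open and invariant, Lemma~\ref{lem:transport} shows that $S_a$ and $S_a^*$ carry only mass $o(V)$ from $\Lambda$ to its complement in this region. Hence $S_a^*1_\Lambda=1_\Lambda$ up to $o(V)$ in $\ell^1$, and the same holds at intermediate times. Sum the identity
\[
S_a\chi-\chi=\int_0^1e^{sR(t\Delta+D_a)}R(t\Delta+D_a)\chi\,ds
\]
over $\Lambda$. Since $R\Delta\chi\approx0$, we obtain \eqref{eq:noflux}.

Next, let $f$ be supported in a bounded region, with $f$, $R|\nabla f|$, and $R^2\Delta f$ finite. We claim that
\begin{equation}\label{eq:neumann}
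R^2\sum_\Lambda\Delta f=o(V).
\end{equation}
For a small standard $s>0$, take a partition of unity by cut-offs $\chi_i$ subordinate to balls $B_i$ of radius $sR$ with bounded overlap. Let $a_i$ be the parallel form that Theorem~\ref{thm:rigidity} gives for $\nabla f$ on the concentric ball of radius $100sR$. Then
\[
\Delta f=\sum_i\Big(g_i+\tfrac12D_{a_i}\chi_i\Big),\qquad
g_i=\chi_i\Delta f+\tfrac12\ip{\nabla\chi_i}{\nabla f-a_i}.
\]
The function $g_i$ is the divergence of $\nabla f-a_i$ multiplied by the edge average of $\chi_i$. So it has sum zero. Theorem~\ref{thm:rigidity} gives
\[
\sum_i\|g_i\|_2^2\le C\sum(\Delta f)^2+C\sum\Gamma_2(f)\le C\sum(\Delta f)^2\lesssim V/R^4,
\]
uniformly in $s$. The terms $D_{a_i}\chi_i$ are handled by \eqref{eq:noflux}, applied to $Ra_i$. By Cauchy--Schwarz, the standard part of $R^2V^{-1}|\sum_\Lambda\Delta f|$ is therefore at most a fixed multiple of
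\[
\Big(V^{-1}\sum_i\min\big(|B_i\cap\Lambda|,\,|B_i\setminus\Lambda|\big)\Big)^{1/2},
\]
where the sum runs over the balls that meet the support of $\nabla f$. This tends to zero with $s$, as one sees by exhausting $A$ by compact sets. So \eqref{eq:neumann} holds.

Finally, let $\phi$ be a cut-off at a scale $\asymp R$, supported in $A$. By the decay in \eqref{eq:heat}, the identity \eqref{eq:neumann} extends to $f=P_{tR^2}\phi$ for finite $t$. Integrating in $t$, we find that $P_{tR^2}\phi$ has mass $o(V)$ outside $\Lambda$. The lower bound in \eqref{eq:heat}, for large standard $t$, shows that $Y\setminus A$ is null.
\end{proof}

The forms in $\EE_z$ are limits of gradients, but so far they could have small non-zero periods. At regular points these periods can be removed.

\begin{proposition}\label{prop:exact}
If $z\in\Yr$, then every $b\in\EE_z$ is represented by the gradient of a linear function on a ball of radius $\asymp R$ about $z$.
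\end{proposition}
\begin{proof}
Let $W$ be the internal space of parallel forms on a ball $B(z,r_1R)$, where $r_1$ is standard and so small that every parallel form on a smaller concentric ball of radius $\asymp R$ belongs to $W$. Fix a standard $t\le\kappa r_1$. Then fix a standard $r>0$, much smaller than $\kappa t$, such that Lemma~\ref{lem:orbit} applies on $B_Y(z,2r)$. For $a\in W$ and $s\le r$, put
\[
N_s(a)=\min_v\max_{B(z,sR)}|a-\nabla v|,
\]
and let $\nu=e^{-R^{1/4}}$. We claim that, for each standard $s>0$,
\begin{equation}\label{eq:extend}
N_r(a)\le CN_s(a)+O(\nu)|a|,
\end{equation}
with $C$ independent of $s$.

Take $v$ attaining $N_s(a)$, and extend it from $B(z,sR/2)$ to a $2|a|$-Lipschitz function. By Lemma~\ref{lem:orbit} there is an internal map $y\mapsto e(y)\in W$ on $B(z,rR)$ such that $T_{e(y)}y=z$ in $Y$ and $e$ changes by at most $C/R$ along an edge. It is obtained by composing $u/R$ with a standard Lipschitz map. For $e$ infinitesimally close to $e(y)$, inequality \eqref{eq:transport} gives
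\[
|a-\nabla S_ev|(y)=|S_e(a-\nabla v)|(y)+O(\nu)|a|\le CN_s(a)+O(\nu)|a| .
\]
Up to a negligible error, the derivative of $S_ev(y)-R\ip ea$ with respect to $e$ in a direction $e'$ is $R\ip{e'}{\nabla S_ev-a}(y)$. Hence the function $v'(y)=S_{e(y)}v(y)-R\ip{e(y)}a$ satisfies $|a-\nabla v'|\le CN_s(a)+O(\nu)|a|$. This proves \eqref{eq:extend}.

Now take $v$ attaining $N_r(a)$, and make $a-\nabla v$ harmonic by solving a Dirichlet problem. This does not increase its $\ell^2$ norm. So the resulting form is bounded by $CN_r(a)$ on $B(z,rR/2)$. By Corollary~\ref{cor:C1}, there is $a'\in W$ with $|a'|\le CN_r(a)$ and $N_s(a-a')\le\eps N_r(a)$, where $s=\theta_\eps r/2$. For a small standard $\eps$, inequality \eqref{eq:extend} gives
\[
N_r(a-a')\le\tfrac12N_r(a)+O(\nu)|a| .
\]

For $b\in\EE_z$, the standard part of $N_s(b)$ tends to zero with $s$. Hence $N_r(b)\approx0$ by \eqref{eq:extend}. Iterating the last step $\lfloor R\rfloor$ times, we obtain $b'\approx b$ in $W$ with $N_r(b')=O(\nu)$.

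Apply Lemma~\ref{lem:local} to a basis of $W$. It divides the directed edges on which $W$ does not vanish into at most $d$ classes, and each form in $W$ is constant on each class. Consider antisymmetric forms that are constant on the classes and zero on the other edges. Exactness of such a form on $B(z,rR)$ is a system of linear equations in at most $d$ unknowns. The coefficients are integers of size $O(R)$, since cycles of length at most $2rR+1$ suffice. The form $b'$ satisfies these equations up to $O(R\nu)$. By Cramer's rule, there is a true solution within $O(R^C\nu)\approx0$ of $b'$. It is parallel on a slightly smaller ball, by the remark after Lemma~\ref{lem:commute}.
\end{proof}

\section{Charts and dimension}\label{sec:dimension}

\begin{definition}
Fix a large constant $L=L(d)$. A \emph{$k$-frame} with center $y$ and radius $r$ is a map $h:B(y,Lr)\to\R^k$ whose components are linear and have orthonormal gradients. Its \emph{edge vectors} are the increments of $h$ along the edges at a vertex. Put
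\[
\Omega(p,s)=\{q\in B(y,r):|h(q)-h(p)|\le s\}.
\]
The \emph{thickness} of $h$ is $\delta=\max(1,\operatorname{diam}\Omega(y,2\sqrt d))$. A \emph{chart} is a frame with $\delta\ll r$.
\end{definition}

The multiset of non-zero edge vectors is the same at all vertices. It is symmetric and satisfies $\sum v\otimes v=\mathrm{Id}$. Its group of orthogonal symmetries therefore has order dividing $d!$.

It also follows that, if $|h(q)-w|>2\sqrt d$, then some edge at $q$ decreases $|h-w|$ by at least $c$. We refer to the repeated use of such edges as \emph{descent}. For example, descent gives $\operatorname{diam}\Omega(y,s)\le\delta+Cs$ for $s\ll r$ in a chart.

If $r\asymp R$, we identify $\R^k$ with the span of the gradients of the components of $h$. Then $\bar h(T_ap)=\bar h(p)+a$. So $p\mapsto T_{w-\bar h(p)}p$ is a Lipschitz \emph{retraction} onto the level set $\{\bar h=w\}$.

\begin{lemma}\label{lem:chart}
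Let $h$ be a $k$-frame with center $y\in Y$ and radius $r\asymp R$. T.f.a.e.:
\begin{enumerate}
\item $k(Y)=k$.
\item $\bar h$ is injective on $B_Y(y,2r/R)$.
\item $h$ is a chart.
\end{enumerate}
\end{lemma}
\begin{proof}
Assume (1). Then the domain of $\bar h$ lies in $\Yr$, and the level sets of $\bar h$ are discrete by Lemma~\ref{lem:orbit}. For $L$ large, the retraction onto any level set meeting $B_Y(y,2r/R)$ is defined on this ball. Its image is connected, hence a point. This gives (2), and (2) clearly implies (3).

Assume (3). By descent, $y$ is isolated in its level set. The retraction then shows that $\bar h$ is injective near $y$. Since $\Yr$ is dense, Lemma~\ref{lem:orbit} gives $k(Y)=k$.
\end{proof}

We speak of \emph{charts in $Y$} when the radius is $\asymp R$. By Proposition~\ref{prop:exact} and Gram--Schmidt, every regular point is the center of a chart in $Y$.

On a common ball of radius $\asymp R$, two such charts differ \emph{exactly} by a Euclidean isometry. Indeed, otherwise we could subtract a projection and normalize, obtaining a $(k+1)$-frame. Thus $\Yr$ is a flat manifold.

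A \emph{chain} is a sequence of charts in which consecutive centers are closer than a tenth of both radii. By Proposition~\ref{prop:connected}, any two charts in $Y$ are joined by a finite chain.

We will need to follow chains of infinite length, along which approximate estimates are of no use. For this we introduce an exactly conserved quantity. Let $\lambda=\lambda(d)$ be a large constant. Let $n_h(s)$ be the number of eigenvalues at most $\lambda/s^2$ of $-\Delta$ on $\Omega(y,s)$, with Dirichlet boundary conditions.

\begin{lemma}\label{lem:conserve}
Let $s\ll R$ be infinite. Then $n_h(s)$ is the same for all charts $h$ in $Y$. It is finite if and only if the thickness of $h$ satisfies $\delta\lesssim s$.
\end{lemma}
\begin{proof}
Let $p\sim p'$ lie in $B(y,r/2)$, with $v=h(p')-h(p)\ne0$. The sets $\Omega(p,s)$ and $\Omega(p',s)$ have diameter $\ll R$. The operator $A_v$ maps functions on $\Omega(p',s)$ to functions on $\Omega(p,s)$, and it intertwines the two Dirichlet Laplacians. If $A_vf=0$, then
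\[
m_v^2\|f\|_2^2=\|A_vf-m_vf\|_2^2\le C\|\nabla f\|_2^2 .
\]
So $A_v$ is injective on the eigenspaces with infinitesimal eigenvalue. By symmetry, the count is the same for $p$ and $p'$, and hence throughout $B(y,r/2)$. Consecutive charts of a chain define the same sets $\Omega(p,s)$ near their centers. This proves the first assertion.

Suppose that $\delta\lesssim s$. Then $\Omega(y,s)$ is covered by finitely many balls of radius $\sigma s$, for any standard $\sigma>0$. For small $\sigma$, the Poincar\'e inequality shows that a function with mean zero on each of them has Rayleigh quotient greater than $\lambda/s^2$. So $n_h(s)$ is finite.

Suppose that $s\ll\delta$. On $Y(y,\delta)$, the map $\bar h$ and the retraction are globally defined. The level set through $y$ is therefore connected, and it has more than one point. By descent, for every standard $n$ the set $\Omega(y,2\sqrt d)$ contains $n$ vertices at mutual distances $\asymp\delta$. Tent functions of radius $s/2$ about them have disjoint, non-adjacent supports in $\Omega(y,s)$. By doubling, their Rayleigh quotients are at most $\lambda/s^2$. So $n_h(s)\ge n$.
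\end{proof}

\begin{theorem}\label{thm:dimension}
The dimension of $Y(o,R)$ does not depend on $o$. Denoting it by $k(R)$, we have $k(R')\ge k(R)$ whenever $R'\lesssim R$. If one chart of radius $\asymp R$ has thickness at most $\delta$, where $\delta\ll R$ is infinite, then all charts of radius $\asymp R$ have thickness $\lesssim\delta$.
\end{theorem}
\begin{proof}
Write $k(o,R)=k(Y(o,R))$. We prove the following statement by induction on $k$: if $k(x,R)\ge k$, then $k(y,R')\ge k$ for all $y$ and all infinite $R'\le R$. It is trivial for $k=0$. Assume it for $k$. For the inductive step it suffices to show that $k(y,R')=k$ and $k(x,R)\ge k$ imply $k(x,R)=k$.

By the inductive hypothesis and overspill, there is a standard $\sigma>0$ such that every ball $B(z,r)$ with $R'\le r\le R$ contains the center of a $k$-frame of radius $\sigma r$. Join $(y,R')$ to $(x,R)$ by an internal sequence $(z_i,r_i)$ with $\rho(z_i,z_{i+1})\le r_i$ and $r_i\le r_{i+1}\le2r_i$. Choose such a frame $h_i$ in each $B(z_i,r_i)$. The first one, $h_0$, is a chart. Let $\delta\ll R'$ be an infinite bound for its thickness, and let $H$ be infinite with $H\delta\ll R'$. Consider the internal statement
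\[
h_i\text{ has thickness at most }H\delta,\quad\text{and}\quad n_{h_i}(\delta)=n_{h_0}(\delta).
\]
If it holds for $i$, then $h_i$ is a chart, so $k(z_i,r_i)=k$. By Lemma~\ref{lem:chart}, $h_{i+1}$ is a chart in the same limit space. By Lemma~\ref{lem:conserve}, $n_{h_{i+1}}(\delta)=n_{h_0}(\delta)$. This number is finite, so $h_{i+1}$ has thickness $\lesssim\delta$. The statement thus holds for all $i$, and $k(x,R)=k$.

The same induction with $R'=R$, together with Lemma~\ref{lem:conserve}, proves the assertion about thickness.
\end{proof}

\begin{corollary}\label{cor:john}
For each infinite $R$ there are standard $\sigma>0$ and $\ell\ge1$ such that the following hold for all vertices $z$ and all standard $0<\eps\le1$.
\begin{enumerate}
\item The ball $B(z,\eps R)$ contains the center of a chart of radius $\sigma\eps R$.
\item Any two charts with centers in $B(z,2\eps R)$ and radii in $[\sigma\eps R/2,\sigma\eps R]$ are joined by a chain of charts of radius at least $\eps R/\ell$ inside $B(z,\ell\eps R)$.
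\item The set $\Yr\cap B_Y(z,\eps)$ lies in one component of $\Yr\cap B_Y(z,\ell\eps)$.
\end{enumerate}
\end{corollary}
\begin{proof}
Let $\delta$ be the thickness of a chart at scale $R$. Its restriction to any radius $r\in[\sqrt{\delta R},R]$ that it covers is still a chart. So $k(r)=k(R)$ throughout this internal range. For each $z$ and $r$, statements (1) and (2) hold with some standard constants, by Proposition~\ref{prop:connected}. Overspill makes the constants uniform.

For (3), join a regular point to a nearby chart at a sufficiently small scale. Then apply (2) at successive dyadic scales, and enlarge $\ell$.
\end{proof}

\section{Automorphisms and parallel forms}\label{sec:translations}

\begin{definition}
Let $h$ be a chart with center $y$ and radius $r$. An internal automorphism $g$ \emph{translates $h$ by $X\in\R^k$} if $\rho(y,gy)\ll r$ and $h\circ g=h+X$ on $B(y,r)$.
\end{definition}

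\begin{theorem}\label{thm:translation}
Suppose that $g$ translates a chart $h$ by $X\ne0$. Then there is an internal parallel form $b$ on all of $G$ such that $b\approx\ip X{\nabla h}/|X|$ on the chart.
\end{theorem}

Here $\ip X{\nabla h}$ stands for $\sum_iX_i\nabla h_i$. We prove the theorem in three steps. Let $R$ be the radius of $h$, and let $\delta\ll R$ be an infinite bound for its thickness. Note that $|X|\ll R$.

\begin{lemma}\label{lem:spread}
The automorphism $g$ translates every chart $h'$ of radius $\asymp R$ by a vector $X'$ with $|X'|=|X|$. The unit parallel forms $\omega=\ip{X'}{\nabla h'}/|X|$ agree on overlaps, and they all have the same set of non-zero values.
\end{lemma}
\begin{proof}
If $g$ translates a chart, then it induces the identity on that chart in $Y$, because $\bar h$ is injective. Let $h'$ be the next chart in a chain. The two charts differ by an isometry, so $h'\circ g-h'$ is a constant $X'$ near the center of $h'$, with $|X'|=|X|$. This difference is linear, so it is constant on the whole chart. Hence $g$ translates $h'$. The same argument shows that the forms $\omega$ agree on overlaps.

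By descent and Theorem~\ref{thm:dimension}, $g$ moves the center of $h'$ by $\lesssim|X|+\delta$. Choose $H$ infinite with $H(|X|+\delta)\ll R$. We can now reach every part of $G$ by internal induction, as in Theorem~\ref{thm:dimension}. The inductive statement records the length $|X'|$, the values of $\omega$, and the bound $H(|X|+\delta)$ on the displacement of the center.
\end{proof}

Fix any limit space $Y=Y(o,R)$. The powers $g^{\lfloor sR/|X|\rfloor}$ induce a one-parameter group of isometries $g_s$ of $Y$. On $\Yr$ it is the flow of the locally constant unit vector field $\omega$. By density, $\rho(z,g_sz)\le C|s|$ for all $z\in Y$. The next lemma extends $\omega$ across the singular set.

\begin{lemma}\label{lem:singular}
For every $z\in Y$ there is $a\in\PP_z$ that coincides with $\omega$ at all regular points near $z$.
\end{lemma}
\begin{proof}
Let $u$ be a harmonic map whose differentials at $z$ form a basis of $\EE_z$. The curve $s\mapsto\bar u(g_sz)$ is Lipschitz. Replacing $z$ by a nearby point of its orbit, we may assume that it is differentiable at $s=0$. Choose $a\in\EE_z$ such that the derivative is $\ip a{du(z)}$.

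At a regular point $y$ near $z$, the maps $T_{sa}$ translate charts by the projection $a_y$ of $sa$ to $\EE_y$, up to the factor $s$; that is, they form the flow of the locally constant field $y\mapsto a_y=\operatorname{proj}_{\EE_y}a$. So $T_{sa}$ and $g_s$ commute on $\Yr$ near $z$, and by density they commute near $z$. Hence
\[
\Phi_s=T_{-sa}\,g_s
\]
is a local flow of $C$-Lipschitz maps, defined near $z$ for small $s$. It preserves $\Yr$ and the class of smooth functions. On $\Yr$ it is the flow of the locally constant field $Z=\omega-a_y$.

The point $z$ is fixed by $\Phi_s$. Indeed, the choice of $a$ and Proposition~\ref{prop:flows}(2) give $\bar u(\Phi_sz)-\bar u(z)=o(s)$. By Lemma~\ref{lem:smooth}, the same holds for every smooth $\bar f$. Applying this to $\bar f\circ\Phi_{s'}$ shows that $\bar f(\Phi_sz)$ is constant in $s$, and smooth functions separate points.

By Corollary~\ref{cor:john}(3), $|Z|$ is constant on the regular points near $z$. We show that it is zero. Fix one of the charts $h_*$ from Corollary~\ref{cor:john}(1), at a scale so small that all the chains used below lie in the domain of $\Phi$. Fix $s_1>0$ such that, for $0\le s\le s_1$, the map $\Phi_s$ is a translation by $sZ$ near the center of $h_*$.

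For small $\eps>0$, take a chart of radius $\sigma\eps R$ with center $z_\eps\in B_Y(z,2\eps)$. By Corollary~\ref{cor:john}(2), applied at dyadic scales, it is joined to $h_*$ by a chain of charts of radius at least $\eps R/\ell$. Let $\gamma>0$ be small in terms of $\sigma$, $\ell$, and $d$. For an integer $m$, put $s=s_1/(m\,d!)$.

Since $z$ is fixed, the points $\Phi_{js}z_\eps$ with $0\le j\le m$ lie in $B_Y(z,C\eps)$. By doubling, we can choose $m$, depending on $\gamma$ but not on $\eps$, so that two of them are within $\gamma\eps$. Hence, for some $1\le j\le m$, the map $\Psi=\Phi_{js}$ moves $z_\eps$ by at most $C\gamma\eps$.

In the chart at $z_\eps$, the map $\Psi$ is a Euclidean isometry. Its linear part is parallel transport along a flow line, so it preserves the standard parts of the edge vectors. Thus $\Psi^{d!}$ is a translation by a vector of length at most $C\gamma\eps$. This length is much smaller than the radii of the charts in the chain, and $\Psi^{d!}$ is locally affine on $\Yr$. It is therefore a translation of the same length in each chart of the chain.

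In $h_*$, however, $\Psi^{d!}$ is a translation of length $js_1|Z|/m$. So $s_1|Z|/m\le C\gamma\eps$. Letting $\eps\to0$ gives $Z=0$.

Consequently $|a-\omega|$ is the distance from $a$ to $\EE_y$. This distance is constant for regular $y$ near $z$. It tends to zero as $y\to z$, because $a$ is the differential at $z$ of a harmonic function. So $a=\omega$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:translation}]
Let $\VV$ consist of $0$ and the standard parts of the values of $\omega$. Let $\omega_0$ be obtained from $\omega$ by rounding to the nearest element of $\VV$. For a vertex $z$, Lemma~\ref{lem:singular} gives a parallel form on a ball of radius $\asymp R$. Rounding it gives a $\VV$-valued form $b_z$ that agrees with $\omega_0$ on the charts near $z$. Both $b_z$ and $\omega_0$ are parallel, by the last paragraph of the proof of Proposition~\ref{prop:round}.

Consider the following internal condition on $z$ and $n$: there is a $\VV$-valued parallel form on $B(z,2\ell R/n)$ that agrees with $\omega_0$ on some $k(R)$-frame of radius $\sigma R/n$ centered in $B(z,R/n)$. For each $z$ it holds for some standard $n$. By overspill, we can choose $n(z)$ and $b_z$ internally, with $n(z)$ bounded by a standard number.

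Two parallel forms that agree at a vertex agree on every connected set on which both are parallel. So by Corollary~\ref{cor:john}(3), $b_z$ agrees with $\omega_0$ on all charts of radius $\asymp R$ sufficiently near $z$. For adjacent $z$ and $z'$, the forms $b_z$ and $b_{z'}$ therefore agree on a common chart, and hence near $z$. They define the required form $b$.
\end{proof}

\section{Fundamental groups and homology}\label{sec:groups}

We return to ordinary graphs, finite or infinite.

\begin{theorem}\label{thm:kernel}
Let $G\in\Gd$ be simply connected. Let $N$ be a group of automorphisms that acts freely on the vertices and fixes every linear function. Then $|N|\le C(d)$.
\end{theorem}
\begin{proof}
The product $G\,\square\,\Z$ is simply connected and lies in $\mathcal G_{d+2}$. Its $\Gamma_2$ dominates the sum of those of the factors, so its linear functions restrict to linear functions on each copy of $G$. We may therefore assume that $G$ is infinite.

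Suppose that there is no bound, and pass to an ultraproduct of counterexamples. Put
\[
N(x,R)=\#\{g\in N:\rho(x,gx)\le R\}.
\]
This number is infinite for some $x$ and $R$. Any such $R$ is infinite, since the action is free. Choose $x$ and $R$ with $N(x,R)$ infinite and $k=k(R)$ maximal. Let $h$ be a chart in $Y(x,R)$, with center $y$ and thickness $\delta$.

By doubling and the pigeonhole principle, $N(y,\eps R)$ is infinite for each standard $\eps>0$. By overspill, it is infinite for some $\eps\approx0$. For each element $g$ that it counts, $h\circ g$ is a frame near $y$. Hence $h\circ g=O_gh+X_g$, where $O_g$ is a symmetry of the edge vectors. There are at most $d!$ such symmetries. Taking quotients of elements with the same $O_g$, we obtain an internal set of infinite cardinality consisting of elements of $N$ that translate $h$.

Suppose that one of them, $g$, has $X_g\ne0$. The form $b$ of Theorem~\ref{thm:translation} is closed, and $G$ is simply connected. So $b=\nabla f$ for a linear function $f$. If $j|X_g|$ is a small standard multiple of $R$, then
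\[
\frac{f(g^jy)-f(y)}{R}\approx\frac{j|X_g|}{R}\not\approx0 .
\]
This contradicts $f\circ g=f$.

Thus all of these elements fix $h$, and they move $y$ by at most $\delta$. So $N(y,\delta)$ is infinite, and in particular $\delta$ is infinite. The restriction of $h$ to radius $\delta$ is a $k$-frame that is not a chart. By Lemma~\ref{lem:chart}, $k(\delta)>k$. This contradicts the choice of $R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\pi=\pi_1(G)$ act on the universal cover. Let $h$ be a map from the cover to $\R^m$ whose components have gradients forming an orthonormal basis of the global parallel forms. (If the cover is finite, then $m=0$.) Each $g\in\pi$ satisfies $h\circ g=O_gh+X_g$, and $O_g$ permutes the edge vectors. So the kernel $\pi_0$ of $g\mapsto O_g$ has index at most $d!$.

On $\pi_0$, the map $g\mapsto X_g$ is a homomorphism into the subgroup of $\R^m$ generated by the edge vectors. These come in opposite pairs, and all of them occur at every vertex. So the image is $\Z^n$, with $n$ at most half the minimum degree. (The analogous bound $m\le d/2$ is in \cite{DLZ}.) The kernel $N$ has order at most $C(d)$, by Theorem~\ref{thm:kernel}.

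The centralizer of $N$ in $\pi_0$ has bounded index. It is a central extension of $\Z^n$ by a subgroup of $N$. Lift a basis of $\Z^n$ to it, and raise the lifts to the power $|N|$. These powers commute, and they generate a copy of $\Z^n$ of bounded index in $\pi$. Its normal core is the required subgroup.

Hence $\pi$ is an extension of a group $F$ of bounded order by $\Z^n$, with $n\le d/2$. By the Jordan--Zassenhaus theorem, there are finitely many $F$-module structures on $\Z^n$ up to isomorphism. For each of them, $H^2(F,\Z^n)$ is finite. So there are finitely many possibilities for $\pi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:homology}]
The group $H_1(G,\Z)$ is the abelianization of one of finitely many finitely generated groups, and its rank is at most $n$. If the curvature is positive at a vertex, then a linear function on the universal cover has zero gradient there, and hence everywhere. So $\pi_1(G)=N$, and Theorem~\ref{thm:kernel} applies.
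\end{proof}

For a field $\F$ of characteristic different from $2$, the description of $H_1$ by the cycle space in \cite{KMY} gives $H_1(G,\F)\cong H_1(G,\Z)\otimes\F$. Its dimension is therefore bounded in terms of $d$ alone.

\subsection{A remark on the converse}

\begin{proposition}\label{prop:converse}
Let $\pi$ be a group. T.f.a.e.:
\begin{enumerate}
\item $\pi$ is the fundamental group of a non-negatively curved graph of bounded degree.
\item $\pi$ is finitely generated and virtually abelian.
\end{enumerate}
\end{proposition}
\begin{proof}
Theorem~\ref{thm:main} shows that (1) implies (2). Conversely, let $\Z^n$ be a normal subgroup of $\pi$ with finite quotient $F$. Then $\pi$ embeds in the wreath product $(\Z^n)^F\rtimes F$. Let this group act on the grid $(\Z^n)^F$ by permuting coordinates and by translations multiplied by $5$. Let it also act diagonally, through $F$, on the fifth Cartesian power of the complete graph on $F$.

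The Cartesian product of these two graphs is simply connected and non-negatively curved. Every non-identity element of $\pi$ moves every vertex by at least $5$. So the quotient is a simple, non-negatively curved graph whose triangles and squares lift, and its fundamental group is $\pi$.
\end{proof}

The constants in our proof come from compactness, and we do not know how they grow with $d$. The degree bound is used throughout, so the conjecture of \cite{KMY} for locally finite graphs of unbounded degree is not decided here. It would also be interesting to know whether Theorem~\ref{thm:main} holds for Ollivier curvature.

\end{document}
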